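\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ten}{\otimes}
\newcommand{\z}{\zeta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Representation theory of superpotential algebras]
{Representation theory of homogeneous superpotential algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homogeneous superpotential algebras, in $m\geq2$ variables and of degree $d\geq3$, that have no nontrivial finite-dimensional irreducible representation. They are exactly the quadratic and cubic Sklyanin algebras at points of infinite order. In fact, when $m(d-2)>d$, a very general superpotential algebra has irreducible representations of every dimension $n\geq7$ that does not divide $d$. So a generic superpotential does not lift all the flat directions of the corresponding gauge theory.

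For a general cubic in four variables or quintic in two variables, we also embed the algebra in a twisted homogeneous coordinate ring of a K3 surface. It is therefore a domain, and its finite-dimensional irreducible representations separate its elements.
\end{abstract}

\maketitle

\section{Introduction}

The vacua of a supersymmetric gauge theory with $m$ adjoint fields and superpotential $W$ are the matrix solutions of the $F$-term equations $\partial_{cyc}W=0$ and of the $D$-term equation. They are built from the finite-dimensional irreducible representations (irreps) of an associative algebra. Berenstein, Jejjala and Leigh \cite{BJL} used this description to study the deformations of the $N=4$ super Yang--Mills theory, whose marginal deformations give the three-dimensional Sklyanin algebras. Building on work of Artin, Tate and Van den Bergh \cite{ATV1,ATV2}, Walton \cite{Walton} studied the dimensions of their irreps. The answer is governed by a translation $\sigma$ of an elliptic curve. If $\sigma$ has infinite order, as it does for very general parameters, then the only irrep is the trivial one \cite[Theorem 1.3]{Walton}.

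This article asks the same question for all homogeneous superpotentials. We work over $\C$.

\begin{definition}\label{def:A}
Fix $m\geq2$ and $d\geq3$. A {\it superpotential of type $(m,d)$} is a linear combination $W$ of cyclic words of length $d$ in $x_1,\dots,x_m$. Its {\it superpotential algebra} is
\[
A(W)=\C\{x_1,\dots,x_m\}/(\partial_{x_1}W,\dots,\partial_{x_m}W),
\]
where $\partial_{x_j}$ is the cyclic derivative. The {\it trivial} irrep sends every $x_j$ to $0$. We call the type $(m,d)$ {\it wild} if $m(d-2)>d$.
\end{definition}

All types are wild except $(2,3)$, $(3,3)$ and $(2,4)$. The last two give the quadratic and the cubic Sklyanin algebras (Definition \ref{def:Skly}). The wild types are those for which the generic Hilbert series $(1-mt+mt^{d-1}-t^d)^{-1}$, obtained in \cite{IS}, has exponential growth.

The Sklyanin case suggests that a very general $A(W)$ should have no nontrivial irrep. So does the commutative case, where a general form has no nonzero critical point. Our main result says that the opposite holds for every wild type. The irreps that we find are {\it cyclic}, meaning that the generators act by weighted cyclic shifts ($\S$2.1).

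\begin{theorem}\label{thm:main} (Theorem \ref{thm:dim}, Corollary \ref{cor:every})
Let $(m,d)$ be wild and let $n\geq7$.
\begin{enumerate}
\item[(i)] For general $W$, the algebra $A(W)$ has a cyclic irrep of dimension $n$ if and only if $n\nmid d$. Hence, for very general $W$, it has irreps of every dimension greater than $\max(d,6)$.
\item[(ii)] If $n\nmid d$, then for every $W$ the algebra $A(W)$ has a nontrivial irrep whose dimension divides $n$.
\item[(iii)] If the commutative image of $W$ defines a smooth hypersurface in $\PP^{m-1}$, then $A(W)$ has an irrep of dimension $p$ for every prime $p\geq7$ with $p\nmid d$.
\end{enumerate}
\end{theorem}

Here {\it general} means outside a proper Zariski closed set, and {\it very general} means outside a countable union of such sets. The irreps can be chosen to solve the $D$-term equation as well (Lemma \ref{lem:irrep}). As a consequence, the triviality found in \cite{Walton} characterizes the Sklyanin algebras.

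\begin{theorem}\label{thm:classintro} (Theorem \ref{thm:class})
Let $W$ be any superpotential of any type $(m,d)$. Then $A(W)$ has no nontrivial irrep if and only if it is a quadratic or cubic Sklyanin algebra with $|\sigma|=\infty$.
\end{theorem}

Cyclic irreps come from periodic point modules. To prove Theorem \ref{thm:main}, we show that an isolated periodic point module survives any small change of $W$, unless its period divides $d$. We then construct isolated ones by bifurcation from a one-dimensional representation. The techniques for this step, first-order perturbation of a family of periodic orbits (Poincar\'e, Melnikov) and Lyapunov--Schmidt reduction, are borrowed from dynamical systems.

For the types $(4,3)$ and $(2,5)$, the elliptic curve is replaced by a K3 surface, and we can say more.

\begin{theorem}\label{thm:K3intro} (Theorem \ref{thm:K3})
Let $W$ be general of type $(4,3)$ or $(2,5)$. Then $A(W)$ embeds in a twisted homogeneous coordinate ring $B(X,\mc L,\sigma)$ of a K3 surface, and $B$ is free over it. The algebra $A(W)$ is a domain, and the intersection of the kernels of its irreps is zero.
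\end{theorem}

For a Sklyanin algebra, in contrast, the map to $B$ is surjective and has a nonzero kernel \cite{ATV1}. The surfaces themselves are known. Those attached to $4\times4\times4$ tensors, with the automorphism $\sigma^3$, are due to Cayley and Oguiso; see \cite{FGGL}. Bhargava, Ho and Kumar \cite{BHK} treat these and the surfaces attached to $2\times2\times2\times2\times2$ tensors, and they relate the fixed points of $\sigma^d$ to the hyperdeterminant. Smith \cite{Smith} constructed free algebras from surface automorphisms of positive entropy.

Background is collected in $\S$2. Theorems \ref{thm:main} and \ref{thm:classintro} are proved in $\S$3 and $\S$4. In $\S$5 we prove Theorem \ref{thm:K3intro}, pass to other ground fields, and list the cases that remain open.

\section{Background material}

We discuss (1) cyclic representations, (2) the geometry of point modules, and (3) the behavior of periodic point modules under deformation. The constructions in the first two parts follow those of \cite{ATV1}.

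\medskip
\noindent{\it Notation.} Let $V$ be the span of $x_1,\dots,x_m$, let $\PP$ be the space of lines in $V^*$, and let $\mc W$ be the vector space of superpotentials of type $(m,d)$. Given $W\in\mc W$, sum the $d$ rotations of each word to get a tensor
\begin{equation}\label{eq:w}
w=\sum_j\partial_{x_j}W\ten x_j=\sum_jx_j\ten\partial_{x_j}W\in V^{\ten d}.
\end{equation}
This formula defines the cyclic derivatives. We view tensors as multilinear forms on $V^*$, so $w$ is invariant under cyclic permutation of its arguments.

\subsection{From cycles to representations}

An {\it $n$-cycle} of $W$ is a sequence $p=(p_i)_{i\in\Z/n}$ in $\PP$ such that
\begin{equation}\label{eq:cycle}
w(p_i,\dots,p_{i+d-2},-)=0\quad\text{for all }i.
\end{equation}
The $n$-cycles form a closed subset $P_n(W)$ of $\PP^{\times n}$. The {\it period} of $p$ is its least period, which divides $n$.

Lift the points $p_i$ to nonzero vectors, and let $v\in V$ act on $\C^{\Z/n}$ by $ve_{i+1}=v(p_i)e_i$. A tensor $f\in V^{\ten r}$ then sends $e_{i+r}$ to $f(p_i,\dots,p_{i+r-1})e_i$. So \eqref{eq:cycle} says precisely that we have a representation of $A(W)$. We call such representations {\it cyclic}.

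\begin{lemma}\label{lem:irrep}
An $n$-cycle of period $n$ gives a nontrivial irrep of dimension $n$. For suitable lifts, it satisfies the $D$-term equation $\sum_j[x_j,x_j^*]=0$.
\end{lemma}

\begin{proof}
Choose $x\in V$ that vanishes at no $p_i$. It acts invertibly, and its inverse lies in the image of $A(W)$. For $v\in V$, the operator $x^rvx^{-r-1}$ is diagonal, with entries $(v/x)(p_{i+r})$. These operators separate the indices $i$, because the period is $n$. So the image contains all diagonal matrices. It also contains $x$, and hence all matrices. If the lifts are unit vectors, then $\sum x_jx_j^*=\sum x_j^*x_j=1$.
\end{proof}

\subsection{The point variety}

Put
\[
X=X(W)=\{(p_1,\dots,p_{d-1})\in\PP^{\times(d-1)}\mid w(p_1,\dots,p_{d-1},-)=0\}.
\]
This set is cut out by $m$ equations of multidegree $(1,\dots,1)$.

\begin{lemma}\label{lem:smooth}
A general $W$ has no $d$-cycle. If $W$ has no $d$-cycle, then $X$ is a smooth complete intersection of dimension $m(d-2)-d+1$ with trivial canonical bundle.
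\end{lemma}

\begin{proof}
By cyclic invariance, a $d$-cycle is the same as a singular point of the hypersurface $w=0$ in $\PP^{\times d}$. These hypersurfaces form a linear system. It has no base point, as one sees from the superpotentials $v^d$ with $v\in V$. The first statement now follows from Bertini's theorem.

Suppose that the differentials of the $m$ equations are dependent at a point $(p_1,\dots,p_{d-1})$ of $X$. A dependence relation is a point $p_d\in\PP$, and $(p_1,\dots,p_d)$ is then a $d$-cycle. This gives smoothness, and adjunction gives the canonical bundle.
\end{proof}

We say that $W$ is {\it nondegenerate} if the bilinear form
\[
M(p_2,\dots,p_{d-1})=w(-,p_2,\dots,p_{d-1},-)
\]
has rank at least $m-1$ for all $p_2,\dots,p_{d-1}\in\PP$. This is an open condition on $W$.

Assume that it holds. At a point of $X$, the left kernel of $M$ is $p_1$; let $p_d$ be the right kernel. Then
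\[
\sigma(p_1,\dots,p_{d-1})=(p_2,\dots,p_d)
\]
is an automorphism of $X$, and $P_n(W)$ is identified with the fixed locus of $\sigma^n$. Let $\mc L$ be the pullback of $\mc O(1)$ from the first factor, and put $\mc N_i=(\sigma^{i-1})^*\mc L$. The maps $p_d$, $M$ and $p_1$ form an exact sequence of vector bundles on $X$:
\begin{equation}\label{eq:exact}
0\to\mc N_d^{-1}\to V^*\ten\mc O_X\to V\ten\mc N_2\cdots\mc N_{d-1}\to\mc N_1\cdots\mc N_{d-1}\to0.
\end{equation}

\begin{lemma}\label{lem:nocurve}
If $W$ is nondegenerate and of wild type, then no power $\sigma^r$ with $r\geq1$ maps a curve in $X$ to itself. In particular, every $P_n(W)$ is finite.
\end{lemma}

\begin{proof}
Let $\delta_i$ be the degree of $\mc N_i$ on such a curve. The $\delta_i$ are nonnegative, periodic in $i$, and not all zero. Taking determinants in \eqref{eq:exact} and in its translates gives
\[
\delta_{i+1}+\delta_{i+d}=(m-1)(\delta_{i+2}+\dots+\delta_{i+d-1}).
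\]
Summing over a period yields $2=(m-1)(d-2)$, that is, $m(d-2)=d$.
\end{proof}

\subsection{Deformations of cycles}

Call the first variable $x$, and call the others {\it transverse}. We use the chart $p_i=(1,t_i)$ with $t_i\in\C^{m-1}$. Let $G_i\in\C$ and $F_i\in\C^{m-1}$ be the values at $(p_i,\dots,p_{i+d-2})$ of $\partial_xW$ and of the transverse derivatives of $W$. For instance, the word $yxz$ takes the value $y_iz_{i+2}$. By \eqref{eq:w},
\begin{equation}\label{eq:bianchi}
G_i+F_i\cdot t_{i+d-1}=G_{i+1}+t_i\cdot F_{i+1}.
\end{equation}
Summing over $i\in\Z/n$, we get
\begin{equation}\label{eq:syzygy}
\sum_iF_i\cdot(t_{i+d-1}-t_{i-1})=0.
\end{equation}
Put $g=\frac1n\sum_iG_i$. By \eqref{eq:bianchi}, the $n$-cycles in the chart are the solutions of $F=0$, $g=0$. Note that adding $\mu x^d/d$ to $W$ leaves $F$ unchanged and adds $\mu$ to $g$.

\begin{definition}
The type $(m,d)$ is {\it $n$-good} if, for some $W$ of that type, the set $P_n(W)$ has an isolated point of period $n$.
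\end{definition}

\begin{lemma}\label{lem:persist}
If $n\nmid d$ and $(m,d)$ is $n$-good, then a general $W$ has an $n$-cycle of period $n$.
\end{lemma}

\begin{proof}
Let $t$ be an isolated cycle of period $n$ of $W_0$, and choose a chart that contains it. Since $n\nmid d$, some coefficient in \eqref{eq:syzygy} is nonzero at $t$. So, near $t$, one scalar equation in $F=0$ follows from the others. Near $(W_0,t)$, the set of pairs $(W,t')$ with $t'\in P_n(W)$ is therefore defined by $n(m-1)$ equations in $\mc W\times\C^{n(m-1)}$. Any component through $(W_0,t)$ has dimension at least $\dim\mc W$, and one of its fibers over $\mc W$ has an isolated point. Hence it dominates $\mc W$. So does its dense open subset on which the period is $n$.
\end{proof}

\section{Irreducible finite dimensional representations of $A(W)$}

In this section we prove Theorem \ref{thm:main} by showing that each wild type is $n$-good. A first-order calculation handles most of the smallest wild types (Propositions \ref{prop:two} and \ref{prop:small}). The rest need a local analysis (Proposition \ref{prop:odd}). We then add variables.

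\medskip
\noindent{\it Notation.} Fix $n\geq7$ with $n\nmid d$, and a primitive $n$-th root of unity $\z$. We expand sequences as $t_i=\sum_{k\in\Z/n}\hat t_k\z^{ki}$, and give $\hat t_k$ the {\it weight} $k\in\Z/n$. The equations are compatible with the shift $i\mapsto i+1$. So, as polynomials in these coefficients, $\hat F_k$ is homogeneous of weight $k$ and $g$ is homogeneous of weight $0$. Let $y$ be the first transverse variable. For $a\in\C$, let $t^a$ be the sequence with $y_i=a\z^i$ and all other transverse coordinates zero.

\begin{lemma}\label{lem:first}
Let $W_0,W_1\in\mc W$. Assume the following for all small $a\neq0$.
\begin{enumerate}
\item[(a)] The sequence $t^a$ is a cycle of $W_0$.
\item[(b)] The differential $L_a$ of $F^{W_0}$ at $t^a$ has one-dimensional kernel.
\item[(c)] There is a sequence $u=u(a)$ with $L_au+F^{W_1}(t^a)=0$, and the quantity
\[
\gamma(a)=\frac{d}{d\ep}\Big|_{\ep=0}\,g^{W_0+\ep W_1}(t^a+\ep u)
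\]
is not constant in $a$.
\end{enumerate}
Then $(m,d)$ is $n$-good.
\end{lemma}

\begin{proof}
By (a) and (b), the kernel of $L_a$ is the tangent to the line $a\mapsto t^a$, along which $g^{W_0}$ vanishes. So $\gamma(a)$ does not depend on the choice of $u$.

Near $t^a$, use \eqref{eq:syzygy} to discard one equation of $F=0$. By (b), the remaining equations have independent differentials. So the solutions of $F^{W_0+\ep W_1}=0$ near $t^a$ form a holomorphic family $t(\ep,a)$, parametrized by $\ep$ and by $a=\hat y_1$. On this family, $g=\ep\gamma(a)+O(\ep^2)$. Choose $a_0$ with $\gamma'(a_0)\neq0$, and a small $\ep\neq0$. Then $\partial g/\partial a\neq0$ at $(\ep,a_0)$. Add a multiple of $x^d$ to $W_0+\ep W_1$ so that $g$ vanishes there. Now $t(\ep,a_0)$ is an isolated cycle. Its period is $n$ because $\hat y_1\neq0$.
\end{proof}

We begin with two variables $x,y$. Suppose that $W$ has terms of degree $2$ and $3$ in $y$ only. Write
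\[
\partial_yW=\sum_jc_j\,x^jyx^{d-2-j}+\sum_{i+j+k=d-3}c_{ijk}\,x^iyx^jyx^k,
\]
and put $H(s)=\sum c_js^j$ and $\Phi=\sum c_{ijk}\lambda_1^i\lambda_2^j\lambda_3^k$. We call $(H,\Phi)$ the {\it symbol} of $W$. Here $H$ can be any polynomial with $H(s)=s^{d-2}H(1/s)$, and $\Phi$ can be any cyclically invariant form of degree $d-3$. Substitution gives
\begin{align}
\hat F_k&=H(\z^k)\,\hat t_k+\sum_{j+l=k}\z^l\,\Phi(\z^k,\z^l,1)\,\hat t_j\hat t_l,\label{eq:F}\\
g&=\sum_k\z^{k(2-d)}H'(\z^k)\,\hat t_k\hat t_{-k}
+\sum_{j+k+l=0}\z^{k+2l}(\partial_1\Phi)(1,\z^{k+l},\z^l)\,\hat t_j\hat t_k\hat t_l.\label{eq:g}
\end{align}

Let $d\geq5$. Put $\ell_1=\lambda_1-\z\lambda_2$, $\ell_2=\lambda_2-\z\lambda_3$ and $\ell_3=\lambda_3-\z\lambda_1$. For a general binary form $\psi$ of degree $d-5$, define
\begin{align*}
\Phi_0&=\ell_2\ell_3\,\psi(\lambda_2,\lambda_3)+\ell_3\ell_1\,\psi(\lambda_3,\lambda_1)+\ell_1\ell_2\,\psi(\lambda_1,\lambda_2),\\
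\Phi_1&=\ell_1^{d-3}+\ell_2^{d-3}+\ell_3^{d-3}.
\end{align*}
At $(\z^2,\z,1)$ we have $\ell_1=\ell_2=0\neq\ell_3$. So $\Phi_0$ vanishes there and $\Phi_1$ does not. If $W$ has symbol $(H,\Phi_0)$ with $H(\z)=0$, then $t^a$ is a cycle of $W$, and
\begin{equation}\label{eq:L}
\widehat{(L_au)}_k=H(\z^k)\,\hat u_k+a\,q_{k-1}\hat u_{k-1},
\end{equation}
where $q_k=\z^k\Phi_0(\z^{k+1},\z^k,1)+\z\,\Phi_0(\z^{k+1},\z,1)$.

\begin{lemma}\label{lem:q}
\begin{enumerate}
\item[(a)] We have $q_k=0$ exactly when $k=1$, or $k=-2$, or $d=5$ and $\z^k=-\z^2$.
\item[(b)] If $d\geq6$ and $\Phi=\Phi_0$, then the coefficient of $\hat t_1^{\,2}\hat t_{-2}$ in $g$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $s=\z^k$, we have
\[
q_k=(s-\z)(1-\z^2s)\bigl[s\,\psi(s,1)+\z^2\psi(1,\z s)\bigr].
\]
This settles $d=5$. Let $d\geq6$. If $\z s^2\neq1$, then $[s:1]\neq[1:\z s]$, so the bracket is nonzero for general $\psi$. If $\z s^2=1$, then $n$ is odd, and the bracket equals $s\,\psi(s,1)(1+s^{-d})\neq0$.

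(b) Let $D_i$ be the value of $\lambda_i\partial_i\Phi_0$ at $(\z,1,\z^{-1})$. By Euler's identity, $D_1+D_2+D_3=0$. By homogeneity and cyclic invariance, the orderings $(1,1,-2)$, $(1,-2,1)$, $(-2,1,1)$ in \eqref{eq:g} contribute $\z^{-d}D_1$, $D_2$, $\z^dD_3$. Their sum is
\[
(\z^d-1)(D_3-\z^{-d}D_1)=(\z^d-1)(\z^2-\z^{-1})\bigl[\psi(1,\z^{-1})+\z^{1-d}\psi(\z^{-1},\z)\bigr].
\]
This is nonzero for general $\psi$, since $\z^d\neq1$ and $\z^3\neq1$.
\end{proof}

\begin{prop}\label{prop:two}
Let $d\geq6$, with $d$ even or $n$ odd. Then $(2,d)$ is $n$-good.
\end{prop}

\begin{proof}
Let $H$ be the product of $(s-\z)(s-\z^{-1})$ with $s^{(d-4)/2}$ or with $(s+1)s^{(d-5)/2}$, according to the parity of $d$. The only $n$-th roots of unity at which $H$ vanishes are $\z^{\pm1}$. We apply Lemma \ref{lem:first} to the superpotentials $W_0$ and $W_1$ with symbols $(H,\Phi_0)$ and $(0,\Phi_1)$.

Suppose that $L_au=0$. Since $q_1=0$, rows $2,\dots,n-2$ of \eqref{eq:L} give $\hat u_2=\dots=\hat u_{n-2}=0$. Row $1$ gives $\hat u_0=0$, and then row $0$ gives $\hat u_{-1}=0$. So (b) holds.

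The sequence $F^{W_1}(t^a)$ has a single nonzero coefficient, a multiple of $a^2$ in row $2$. Put $\hat u_{-1}=\hat u_0=\hat u_1=0$, and solve rows $2,\dots,n-2$ in turn. By Lemma \ref{lem:q}(a), each $\hat u_k$ with $2\leq k\leq n-2$ is a nonzero multiple of $a^k$. Row $-1$ holds because $q_{-2}=0$, and rows $0$ and $1$ hold trivially. By \eqref{eq:g} and Lemma \ref{lem:q}(b), $\gamma(a)$ is a nonzero multiple of $a^2\hat u_{n-2}$, and so of $a^n$.
\end{proof}

\begin{prop}\label{prop:small}
The types $(5,3)$ and $(3,4)$ are $n$-good.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:first} again. Condition (a) will be clear in both cases. We denote the components of the perturbation $u$ by capital letters.

\medskip
\noindent{\it Type $(5,3)$.} In the variables $x,y,y',z,z'$, take
\[
W_0=y'(xy-\z yx)+z'z(x+y)+y'y(z+z'),\qquad W_1=z'y^2.
\]
For $\epsilon\in\{0,1\}$, the system $L_au+\epsilon F^{W_1}(t^a)=0$ reads
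\begin{align*}
Y'_i-\z Y'_{i+1}&=0,\\
(1+a\z^{i+1})Z_i+a\z^{i+1}Y'_i+\epsilon a^2\z^{2i+1}&=0,\\
(1+a\z^i)Z'_{i+1}+a\z^{i+1}Y'_i&=0,\\
Y_{i+1}-\z Y_i+a\z^i(Z_{i+1}+Z'_{i+1})&=0.
\end{align*}
The first equation says that $Y'_i=b\z^{-i}$ for some $b$. The next two determine $Z$ and $Z'$. The last is solvable exactly when $\sum_i(Z_i+Z'_i)=0$, and it then determines $Y$ up to a multiple of $(\z^i)$. Expanding geometric series turns this condition into
\[
2\z ab+\epsilon\,\z^{-1}(-a)^n=0.
\]
The case $\epsilon=0$ gives (b). Since $\partial_xW_0=yy'-\z y'y+z'z$, the case $\epsilon=1$ gives $\gamma(a)=(\z^{-1}-\z^2)ab$, which is a nonzero multiple of $a^n$.

\medskip
\noindent{\it Type $(3,4)$.} Let $W_2(x,y)$ have symbol $(H,0)$ with $H=(s-\z)(s-\z^{-1})$. For $\beta\in\C$, take
\[
W_0=W_2+\tfrac12(xz)^2+zy(xy-\z yx)+\frac{\beta}{1+\z^2}\,zyzx,\qquad W_1=zy^2x.
\]
The system $L_au+\epsilon F^{W_1}(t^a)=0$ is equivalent to
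\begin{align*}
(\mathrm A_k)\qquad&H(\z^k)\hat Y_k+a\z(1-\z^{k+1})\hat Z_{k-1}=0,\\
(\mathrm B_k)\qquad&\z\hat Z_k+a(\z^{k-1}-\z)\hat Y_{k-1}+a\beta\hat Z_{k-1}+\epsilon a^2\delta_{k,2}=0.
\end{align*}
The unknown $\hat Y_1$ does not occur, and $(\mathrm A_{-1})$ is vacuous. Equation $(\mathrm A_1)$ gives $\hat Z_0=0$. The unknown $\hat Y_{-1}$ occurs only in $(\mathrm B_0)$, which gives $\hat Y_{-1}=\beta\hat Z_{-1}/(\z-\z^{-1})$. Starting from $\hat Z_1$, the other equations determine in turn
\[
(\hat Y_2,\hat Z_2),\ \dots,\ (\hat Y_{n-2},\hat Z_{n-2}),\ \hat Z_{n-1},\ \hat Y_0,\ \hat Z_1,
\]
and each of these $n$ steps carries a factor $a$. So for small $a\neq0$ there is a unique solution with a given $\hat Y_1$. This proves (b).

For $\epsilon=1$ we get $\hat Z_1=O(a^{n+1})$. By induction, for $2\leq k\leq n-1$ we have $\hat Z_k=R_k(\beta)a^k+O(a^{n+k})$, where $R_k$ is a polynomial of degree exactly $k-2$. Moreover,
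\[
\gamma(a)=\gamma_0\,a\hat Y_{-1}+\gamma_1\,a^2\hat Z_{-2},
\]
with $\gamma_0$ and $\gamma_1$ independent of $\beta$. By \eqref{eq:g}, $\gamma_0=(\z^{-2}-\z^2)(\z-\z^{-1})\neq0$. So the coefficient of $a^n$ in $\gamma(a)$ is a polynomial in $\beta$ of degree $n-2$. Thus (c) holds for general $\beta$.
\end{proof}

When $d$ is odd, the symmetry of $H$ forces $H(-1)=0$, and the proof of Proposition \ref{prop:two} fails for even $n$. The next result covers this case, together with the two K3 types.

\begin{prop}\label{prop:odd}
Let $d=2e+1$. The types $(4,3)$ and $(2,5)$ are $n$-good, and so is $(2,d)$ when $d\geq7$ and $n$ is even. When $m=2$ and $n$ is even, the isolated cycle of period $n$ can be chosen so that
\begin{equation}\label{eq:corr}
\sum_it_i(t_{i+e}-t_{i+e+1})\neq0.
\end{equation}
\end{prop}

\begin{proof}
For $m=2$, let $W_2$ have symbol $(H,0)$, where
\[
H=(s+1)\bigl((s-\z)(s-\z^{-1})\bigr)^js^{e-1-j},
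\]
with $j=1$ if $d=5$ and $j=2$ if $d\geq7$. Put $W'=x^{e-1}yx^ey$. For type $(4,3)$, use variables $x,y,y',z$, and put
\[
W_2=y'(xy-\z yx)+xz^2,\qquad W'=y'yx.
\]
Here the derivatives of $W_2$ in $y'$, $y$, $z$ have Fourier coefficients $(\z^k-\z)\hat y_k$, $(1-\z^{k+1})\hat y'_k$, $(1+\z^k)\hat z_k$. In both cases let $W_0=W_2+W_{\geq3}$, where $W_{\geq3}$ is a general combination of words with at least three transverse letters. Then $t=0$ is a cycle of $W_0$.

Write $n=2h$ if $n$ is even; for odd $n$, omit everything below that involves $h$ or $c$. The linear part of $F^{W_0}$ misses exactly three unknowns $a,b,c$, of weights $1,-1,h$. They are $\hat t_1,\hat t_{-1},\hat t_h$ if $m=2$, and $\hat y_1,\hat y'_{-1},\hat z_h$ if $m=4$. Likewise, exactly three of the scalar equations in $\hat F=0$ have no linear part.

Consider $W_0+\eta W'$. By the implicit function theorem, we can solve the other equations for the other unknowns. The solutions are convergent series in $(\eta,a,b,c)$, of order at least two in $(a,b,c)$. After substitution, the $n$-cycles near $0$ are given by
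\[
f_1=f_{-1}=f_h=g=0,
\]
where $f_1,f_{-1},f_h,g$ are series of weights $1,-1,h,0$. Let $\kappa$ and $\kappa'$ be the coefficients of $a^h$ and $b^h$ in $f_h$ at $\eta=0$. Each Taylor coefficient of these series is a polynomial function of $W_{\geq3}$. So, to show that it is nonzero, one example suffices. We establish four claims.

\begin{claim}\label{cl:kappa}
If $n$ is even, then $\kappa\kappa'\neq0$.
\end{claim}

\begin{claim}\label{cl:exist}
The pair $(W_0,0)$ is a limit of pairs $(W,t)$, where $t$ is an $n$-cycle of $W$ of period $n$. If $m=2$ and $n$ is even, then these cycles can be taken to satisfy \eqref{eq:corr}.
\end{claim}

\begin{claim}\label{cl:isolated}
If $m=2$, $d\geq7$ and $n$ is even, then $0$ is isolated in $P_n(W_0)$.
\end{claim}

\begin{claim}\label{cl:nondeg}
For the types $(4,3)$ and $(2,5)$, the superpotential $W_0$ is nondegenerate.
\end{claim}

By Claims \ref{cl:isolated} and \ref{cl:nondeg} and Lemma \ref{lem:nocurve}, the cycle $0$ is isolated in $P_n(W_0)$ in all our cases. Fiber dimension is upper semicontinuous, so the nearby cycles of Claim \ref{cl:exist} are isolated too. Hence the claims imply the proposition.

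\medskip
\noindent{\it Proof of Claim \ref{cl:kappa}:}
Set $\eta=b=c=0$. For $m=2$, take $W_{\geq3}$ with symbol $(0,\Phi_0+\ep\Phi_1)$. At $\ep=0$ the eliminated unknowns vanish. To first order in $\ep$, they are found from \eqref{eq:L}, and
\[
\kappa=\pm\,\ep\,\z\,\Phi_1(\z^2,\z,1)\prod_{k=2}^{h-1}\frac{q_k}{H(\z^k)}+O(\ep^2).
\]
By Lemma \ref{lem:q}(a), this is nonzero for small $\ep\neq0$.

For type $(4,3)$, take $W_{\geq3}=zy^2+z^2y$. Then $y_i=a\z^i$, and the derivative in $z$ has coefficients
\[
(1+\z^k)\hat z_k+a(\z+\z^{k-1})\hat z_{k-1}+\z a^2\delta_{k,2}.
\]
These vanish for $k\neq h$, and the one with $k=h$ is $f_h$. Since $\hat z_h=0$, we get $\hat z_k=0$ for $h\leq k\leq n+1$. Then $\hat z_k$ is a nonzero multiple of $a^k$ for $2\leq k<h$, and $f_h$ is a nonzero multiple of $a^h$.

For $\kappa'$, replace $\z$ by $\z^{-1}$. This does not change $W_2$, provided that in type $(4,3)$ we also exchange and rescale $y$ and $y'$.

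\medskip
\noindent{\it Proof of Claim \ref{cl:exist}:}
Set $c=0$ and $b=a\beta$. Then $f_1/a$ is holomorphic. At $a=0$ it is a nonzero multiple of $\eta$. So $f_1/a=0$ has a solution $\eta(a,\beta)$ with $\eta(0,\beta)=0$. If $n$ is odd, take $\beta=0$. If $n$ is even, then every monomial of weight $h$ in $a,b$ has degree at least $h$, so
\[
f_h/a^h=\kappa+\kappa'\beta^h+O(a).
\]
By Claim \ref{cl:kappa}, this has a zero $\beta(a)$ with $\beta(0)\neq0$.

For small $a\neq0$, identity \eqref{eq:syzygy} now reduces to $(\z^{d-1}-\z^{-1})af_{-1}=0$. Hence $F=0$. Adding a small multiple of $x^d$ to the superpotential makes $g=0$. The resulting cycles have period $n$, and they tend to $0$ with $a$. For $m=2$ and $n$ even, the sum in \eqref{eq:corr} equals
\[
n\,\beta(0)(1-\z)(\z^e-\z^{-e-1})\,a^2+O(a^3).
\]
It is nonzero for small $a\neq0$, since $\z^d\neq1$.

\medskip
\noindent{\it Proof of Claim \ref{cl:isolated}:}
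Set $\eta=0$. The polynomial $H$ has double zeros at $\z^{\pm1}$ and a simple zero at $-1$. So, by \eqref{eq:g}, the quadratic part of $g$ is a nonzero multiple of $c^2$. The coefficient of $a^2b$ in $f_1$ is nonzero, since it equals $-q_0q_{-1}/H(1)$ when $W_{\geq3}$ has symbol $(0,\Phi_0)$. Replacing $\z$ by $\z^{-1}$, we see that the coefficient of $ab^2$ in $f_{-1}$ is nonzero as well.

Suppose that a nonconstant analytic arc of solutions $(a,b,c)$ passes through $0$. If $a$ and $b$ vanish identically on it, then $g=0$ forces $c=0$. So, by symmetry, we may assume that $\alpha:=\ord a$ is finite and at most $\ord b$. Put $r=\ord c$ and $v=\ord(ab)$.

Every monomial of weight $0$ is a product of the monomials
\[
ab,\quad c^2,\quad a^hc,\quad b^hc,\quad a^n,\quad b^n.
\]
So $g=0$ gives $2r\geq\min(2v,\ r+h\alpha,\ 2h\alpha)$, that is, $r\geq\min(v,h\alpha)$.

Assume that $v<h\alpha$, so that $r\geq v$. A monomial of weight $1$ is either $a$ times a monomial of weight $0$, or a multiple of $b^{h-1}c$ or of $b^{n-1}$. Since $f_1$ has no linear term and $h\geq4$, the term $a^2b$ has strictly smaller order than all other terms of $f_1$. This contradicts $f_1=0$.

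Therefore $v\geq h\alpha$. It follows that $r\geq h\alpha$ and $\ord b>\alpha$. Since $f_h$ has no linear term, $\kappa a^h$ has strictly smaller order than all other terms of $f_h$. This contradicts $f_h=0$.

\medskip
\noindent{\it Proof of Claim \ref{cl:nondeg}:}
Consider type $(4,3)$. Write points of $V^*$ as $(s,u)$ with $u\in\C^3$. Let $Q=yy'-\z y'y+z^2$, which is a nondegenerate bilinear form on $\C^3$, and let $C$ be the cyclic trilinear form of $W_{\geq3}$. The form $M(s,u)$ is
\[
\bigl((s',u'),(s'',u'')\bigr)\mapsto s'Q(u,u'')+s''Q(u',u)+sQ(u'',u')+C(u',u,u'').
\]
It has rank $3$ if $u=0$. If $u\neq0$, consider the planes $U'=\ker Q(-,u)$ and $U''=\ker Q(u,-)$. The rank is less than $3$ exactly when $sQ(u'',u')+C(u',u,u'')$ vanishes on $U'\times U''$.

As $C$ varies, $C(-,u,-)$ runs through all bilinear forms $N$ with $N(u,-)=N(-,u)$. So this vanishing imposes four independent affine conditions on $C$ if $U'\neq U''$, and at least three if $U'=U''$. In the latter case, $u$ is an eigenvector of $Q^{-1}Q^T$. The eigenvalues $-\z,-\z^{-1},1$ are distinct, so such points $(s,u)$ lie on three lines in $\PP^3$. A dimension count shows that a general $C$ satisfies the conditions at no point of $\PP^3$.

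For type $(2,5)$, we have
\[
W_0=x^3y^2+\theta\,x^2yxy+c_1x^2y^3+c_2\,xyxy^2+c_3\,xy^4+\tfrac15c_4y^5.
\]
Here $\theta=1-\z-\z^{-1}$, which is nonzero since $n\neq6$. We must show that the $2\times2$ matrix $M(p_1,p_2,p_3)$ never vanishes. With $p_i=(s_i,t_i)$, its entries satisfy
\begin{align*}
M_{xx}&=t_1t_2s_3+s_1t_2t_3+\theta\,t_1s_2t_3+c_1t_1t_2t_3,\\
M_{xy}&=\theta(t_1s_2+s_1t_2)s_3+s_1s_2t_3+c_1s_1t_2t_3\\
&\qquad+c_2t_1(t_2s_3+s_2t_3)+c_3t_1t_2t_3,\\
M_{xy}-M_{yx}&=(t_1s_3-s_1t_3)\bigl((\theta-1)s_2+(c_2-c_1)t_2\bigr),\\
M_{yy}&=s_1s_2s_3+\dots+c_4t_1t_2t_3.
\end{align*}
The omitted terms involve some $t_i$ and do not involve $c_4$.

Suppose that $M=0$. If one $t_i$ is zero, then $M_{xx}=0$ forces a second to be zero, and $M_{xy}=0$ forces the third. But then $M_{yy}\neq0$. So $t_1t_2t_3\neq0$. Now $M=0$ imposes four independent affine conditions on $(c_1,\dots,c_4)$ if $p_1\neq p_3$, and three if $p_1=p_3$. The degenerate parameters therefore lie in a subvariety of $\C^4$ of dimension at most three.
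\end{proof}

\begin{theorem}\label{thm:dim}
Let $(m,d)$ be wild and let $n\geq7$. For general $W$, the algebra $A(W)$ has a cyclic irrep of dimension $n$ if and only if $n\nmid d$.
\end{theorem}

\begin{proof}
If $n\mid d$, then an $n$-cycle gives a $d$-cycle, and a general $W$ has none (Lemma \ref{lem:smooth}). Let $n\nmid d$. By Lemmas \ref{lem:irrep} and \ref{lem:persist}, it suffices to show that $(m,d)$ is $n$-good. The preceding propositions do this for $(4,3)$, $(5,3)$, $(3,4)$, and $(2,d)$ with $d\geq5$.

Let $t$ be an isolated cycle of $W$ of period $n$. Introduce new variables, and add to $W$ a term $W^+$ that is quadratic in them. The new equations are linear in the new coordinates, with a matrix that depends on the old ones. If this matrix is invertible at $t$, then the new coordinates vanish on all nearby cycles. In that case $(t,0)$ is an isolated cycle of $W+W^+$. There are four choices of $W^+$ to consider.
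\begin{enumerate}
\item For two new variables, $W^+=x^{d-2}zz'$ always works.
\item For one new variable and even $d$, take $W^+=(x^{(d-2)/2}z)^2$.
\item For one new variable, $d=2e+1$ and odd $n$, take $W^+=zx^{e-1}zx^e$. The new equations $z_{i+e-1}+z_{i+e}=0$ have only the zero solution.
\item Let $m=2$, let $d=2e+1\geq5$ and let $n$ be even. Choose $t$ satisfying \eqref{eq:corr}, and take
\[
W^+=zx^{e-1}zx^e+\ep\,zyx^{e-2}zyx^{e-1}.
\]
The new equations are
\[
(1+\ep\,t_it_{i+e})z_{i+e-1}+(1+\ep\,t_it_{i+e+1})z_{i+e}=0.
\]
Up to sign, their determinant is
\[
\prod_i(1+\ep\,t_it_{i+e})-\prod_i(1+\ep\,t_it_{i+e+1}).
\]
By \eqref{eq:corr}, this is nonzero for small $\ep\neq0$.
\end{enumerate}
By (2)--(4), the types $(4,4)$ and $(3,d)$ with $d\geq5$ are $n$-good. For each $d$, we have now treated the two smallest wild values of $m$. The other values follow from (1).
\end{proof}

\begin{corollary}\label{cor:every}
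Let $(m,d)$ be wild, and let $n\geq7$ with $n\nmid d$. For every $W$, the algebra $A(W)$ has a nontrivial irrep of dimension dividing $n$. If $n$ is prime and the commutative image of $W$ defines a smooth hypersurface, then $A(W)$ has an irrep of dimension $n$.
\end{corollary}

\begin{proof}
Since $\PP^{\times n}$ is projective, the set of $W$ with $P_n(W)\neq\emptyset$ is closed. It is dense by Theorem \ref{thm:dim}, so it is all of $\mc W$. An $n$-cycle of period $j$ is a $j$-cycle, and Lemma \ref{lem:irrep} applies to it. The $1$-cycles are the singular points of the hypersurface $w(p,\dots,p)=0$, which gives the last statement.
\end{proof}

\section{Superpotential algebras with trivial representation theory}

In this section we prove Theorem \ref{thm:classintro}. It remains to examine the three types that are not wild.

\begin{definition}\label{def:Skly}
Let $W$ have type $(3,3)$ or $(2,4)$, and assume that it has no $d$-cycle. We then call $A(W)$ a {\it quadratic} or {\it cubic Sklyanin algebra}, respectively.
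\end{definition}

In this situation, $X$ is a smooth connected curve of genus one (Lemma \ref{lem:smooth}). The superpotential is nondegenerate, since otherwise $X$ would contain a line. The automorphism $\sigma$ has no fixed point, so it is a translation. By \cite[Theorem 1]{ATV1}, $A(W)$ is Artin--Schelter regular of dimension three. Thus these are the usual elliptic algebras of type A with a smooth curve.

\begin{theorem}\label{thm:class}
Let $W$ be a superpotential of any type. Then $A(W)$ has no nontrivial irrep if and only if it is a quadratic or cubic Sklyanin algebra with $|\sigma|=\infty$.
\end{theorem}

\begin{proof}
Suppose that there is no nontrivial irrep. Then $W$ has no cycles, and its type is not wild by Corollary \ref{cor:every}. Superpotentials of type $(2,3)$ are the same as binary cubics. A general one is equivalent to $x^3+y^3$, which has the $2$-cycle $([1:0],[0:1])$. As in the proof of Corollary \ref{cor:every}, every superpotential of this type has a $2$-cycle. So the type is $(3,3)$ or $(2,4)$. Hence $A(W)$ is a Sklyanin algebra, and $\sigma$ has no periodic point.

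The converse is \cite[Theorem 1.3(i)]{Walton} in the quadratic case, and the same reasoning covers the cubic case. Namely, $A=A(W)$ has a normal element $\Omega$ of degree $d$ such that $A/\Omega A$ is the twisted homogeneous coordinate ring $B=B(X,\mc L,\sigma)$ \cite{ATV1}. In an irrep, $\Omega$ is either invertible or zero. The first case is impossible, since $A[\Omega^{-1}]_0$ has no nonzero finite-dimensional module when no positive power of $\sigma$ fixes the class of $\mc L$ \cite[Theorem 7.3]{ATV2}. In the second case, the kernel of the irrep contains a nonzero graded ideal of $B$, because $\dim B_r\to\infty$. Every such ideal has finite codimension when $|\sigma|=\infty$ \cite{RRZ}. So $B_{\geq1}$ acts nilpotently, and the irrep is trivial.
\end{proof}

\section{Further results}

\subsection{Superpotential algebras associated to K3 surfaces}

Let $W$ have type $(4,3)$ or $(2,5)$. Assume that it is nondegenerate and has no $d$-cycle. A general $W$ has these properties, by Claim \ref{cl:nondeg} and Lemma \ref{lem:smooth}. By Lemma \ref{lem:smooth} and the Lefschetz hyperplane theorem, $X$ is a K3 surface.

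Put $\mc L_r=\mc N_1\cdots\mc N_r$. The twisted homogeneous coordinate ring is
\[
B=B(X,\mc L,\sigma)=\bigoplus_{r\geq0}H^0(X,\mc L_r),
\]
with product $b\cdot b'=b\ten(\sigma^r)^*b'$ for $b\in B_r$. It is a domain. The map $V\to H^0(X,\mc L)$ induces a homomorphism $A=A(W)\to B$.

\begin{theorem}\label{thm:K3}
With these assumptions, the following statements hold.
\begin{enumerate}
\item[(a)] The map $A\to B$ is injective, and $B$ is a free left $A$-module. In particular, $A$ is a domain.
\item[(b)] Every nonzero element of $A$ acts nontrivially in some cyclic irrep.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The Koszul resolution of $\mc O_X$ on $\PP^{\times(d-1)}$ consists of sums of the sheaves $\mc O(-j,\dots,-j)$ with $0\leq j\leq m$. Let $1\leq r\leq d-2$, and twist by $\mc O(1,\dots,1,0,\dots,0)$, with $r$ entries equal to $1$. By the K\"unneth formula, the terms with $j\geq1$ have no cohomology. Hence $B_r=V^{\ten r}$ and $H^1(X,\mc L_r)=0$ in this range. We also have $H^1(X,\mc L_r)=0$ for $r=0$, and for $r\geq d-1$ by Kodaira vanishing, since $\mc L_r$ is then ample. Finally, $H^1(X,\mc L^{-1})=0$ by Serre duality.

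By the presentation of $A$, the degree $r$ part of $\Tor_1^A(\C,B)$ is the homology of
\[
V^*\ten B_{r-d+1}\longrightarrow V\ten B_{r-1}\longrightarrow B_r.
\]
For $r\leq d-2$, the second map is injective. For $r\geq d-1$, this complex is obtained by tensoring \eqref{eq:exact} with $\mc N_d\cdots\mc N_r$ and taking global sections. Its homology embeds in $H^1$ of the leftmost term. That term is a translate of $\mc L_{r-d}$ if $r\geq d$, and of $\mc L^{-1}$ if $r=d-1$. So $\Tor_1^A(\C,B)=0$. A nonnegatively graded module with this property is free, and $1$ belongs to a basis. This proves (a).

(b) By Corollary \ref{cor:every}, $\sigma$ has points of every large prime period. So the Zariski closure of its periodic points is infinite and $\sigma$-invariant. By Lemma \ref{lem:nocurve}, this closure is $X$. (This is a special case of the density theorem in \cite{Xie}.) By (a), a nonzero homogeneous element of $A$ is nonzero at some periodic point, and so it acts nontrivially in the corresponding irrep. The set of cyclic irreps is stable under rescaling the generators by a common factor. Hence the intersection of their kernels is a graded ideal, and we have just shown that it is zero.
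\end{proof}

\subsection{Other ground fields}

The existence of nontrivial irreps does not depend on the characteristic.

\begin{corollary}
Let $W$ be a superpotential of wild type over any algebraically closed field, and let $n\geq7$ with $n\nmid d$. Then $A(W)$ has a nontrivial irrep of dimension dividing $n$.
\end{corollary}

\begin{proof}
The equations \eqref{eq:cycle} define a projective scheme over the affine space of superpotentials over $\Z$. Its image is closed, and it contains the generic point by Corollary \ref{cor:every}. So every fiber is nonempty. The proof of irreducibility in Lemma \ref{lem:irrep} works over any infinite field.
\end{proof}

\subsection{Remaining questions}

For very general $W$ of a given wild type, we have left finitely many dimensions undecided. We have not proved existence for $n\leq6$, and for $n\mid d$ we have excluded only the cyclic irreps. We also do not know whether the irreps of a very general $A(W)$ separate its elements for wild types other than $(4,3)$ and $(2,5)$. In those cases $X$ is a Calabi--Yau manifold of dimension at least three. Our proof of Theorem \ref{thm:K3} needs the exactness of \eqref{eq:exact}, which fails wherever $M$ has corank two or more.

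\end{document}
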